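\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}

\title{Impartial hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k$, we determine the $k$-uniform hypergraphs with linearly ordered edges that have constant density in all hypertournaments. Their components are the hypertrees obtained by repeatedly joining $k$ identical copies by one edge. The case $k=2$ is a theorem of Zhao and Zhou, who asked for the extension. When edges are ordered only up to even permutations, we show that recognizing such hypergraphs is coNP-hard for every $k \ge 4$.
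\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Zhao and Zhou~\cite{ZZ} answered the following question for digraphs and posed it for hypergraphs:
\begin{quote}
Which directed $k$-uniform hypergraphs occur equally often in all hypertournaments of a given order?
\end{quote}
They proposed one notion of directed edge for each proper normal subgroup $N$ of $S_k$. An \emph{orientation} of a $k$-set $e$ is a bijection $[k] \to e$, taken up to precomposition with elements of $N$, so $e$ has $q = [S_k:N]$ orientations. A \emph{directed $k$-graph} $\vec H$ is a $k$-uniform hypergraph $H$ with an orientation $\vec e$ of each edge $e$. It is a \emph{tournament} if $H$ is complete. We call $\vec H$ \emph{ordered} when $N$ is trivial and \emph{alternating} when $N = A_k$. The only other possibility is that $k=4$ and $N$ is the Klein four group.

A directed $k$-graph $\vec H$ is \emph{impartial} if, for some $\ell \ge |V(H)|$, the number of copies of $\vec H$ is the same in all tournaments on $\ell$ vertices.

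\begin{example}
The ordered $3$-graph with edges $(1,2,3)$, $(4,5,6)$, $(7,8,9)$, $(2,5,8)$ is impartial. The number of ways to choose three disjoint edges of a tournament depends only on its order, and for each choice the tournament has exactly one edge on their three middle vertices.
\end{example}

This construction can be iterated. We keep the name that it has in~\cite{ZZ} for $k=2$.

\begin{definition} \label{def:rbm}
The \emph{recursively bridge-mirrored} ordered $k$-graphs are generated by two rules.
\begin{itemize}
\item A single vertex is recursively bridge-mirrored.
\item If $\vec T$ is recursively bridge-mirrored and $r \in V(T)$, then so is the ordered $k$-graph formed from $k$ disjoint copies of $\vec T$ by adding one ordered edge on the $k$ copies of $r$.
\end{itemize}
\end{definition}

Our main result is that these account for all impartial ordered hypergraphs, in every uniformity.

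\begin{theorem} \label{thm:main}
Let $k \ge 2$. An ordered $k$-graph is impartial if and only if each of its components is recursively bridge-mirrored.
\end{theorem}

The case $k=2$ is the main theorem of~\cite{ZZ}. We quote that case and prove all the others. Alternating hypergraphs behave very differently.

\begin{example} \label{ex:cycle}
For odd $\ell \ge 3$, the alternating $3$-graph with edges $(v_i,w_i,v_{i+1})$, $i \in \ZZ/\ell\ZZ$, is impartial, although it is a cycle. We verify this in Section~\ref{sec:alternating}.
\end{example}

\begin{theorem} \label{thm:hard}
For every fixed $k \ge 4$, it is coNP-hard to decide whether an alternating $k$-graph is impartial.
\end{theorem}

\begin{remark}
Unless $\mathrm{NP} = \mathrm{coNP}$, Theorem~\ref{thm:hard} rules out any characterization that gives short, efficiently checkable certificates of impartiality, as Definition~\ref{def:rbm} does. The two theorems together cover every pair $(k,N)$ except two: alternating $3$-graphs, and $4$-graphs with the Klein four group. We do not settle these two cases.
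\end{remark}

\subsection*{Background and motivation}
The characterization of impartial digraphs was conjectured by Fox, Huang, and Lee and proved in~\cite{ZZ}. It is the equality case of the problem of deciding when a random tournament minimizes or maximizes the density of a digraph. That problem has since been studied in \cite{SSZ,FHMZ,HMNTW,CCN}, among other papers, and general polynomial inequalities between densities in tournaments are undecidable~\cite{CLMW}. Paths in ordered hypertournaments are studied in \cite{GY,DM}. We know of no earlier progress on the hypergraph problem of \cite[Section~8]{ZZ}.

The proof for digraphs starts from an observation of Fox, Huang, and Lee, recorded in \cite[Proposition~2.1]{ZZ}: a count of powers of $2$ shows that an impartial digraph is a forest. The same count works when $k$ is a prime power. For other $k$, beginning with $k=6$, it does not exclude cycles, and most of our work goes into replacing it. Sections~\ref{sec:limit} and~\ref{sec:prime-power} adapt ideas from~\cite{ZZ}, namely the polynomial identity, the passage to components, and recursive cutting. The notion of an odd automorphism in Section~\ref{sec:alternating} also comes from that paper.

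\subsection*{Outline}
The proof of Theorem~\ref{thm:main} has the following steps.
\begin{itemize}
\item We express impartiality as the vanishing of certain sums over permutations (Section~\ref{sec:limit}), and find the undirected structure when $k$ is a prime power (Section~\ref{sec:prime-power}).
\item For general $k$, we split each edge into blocks of prime size and deduce that certain groups of automorphisms act freely on the vertices (Section~\ref{sec:rigidity}).
\item We derive the theorem from the existence of a central bridge (Section~\ref{sec:directed}).
\item We find this bridge by studying a Sylow subgroup of one of the freely acting groups (Section~\ref{sec:bridge}).
\end{itemize}
Theorem~\ref{thm:hard} is proved in Section~\ref{sec:alternating}, which depends only on Section~\ref{sec:limit}.

\section{A graph limit argument} \label{sec:limit}

In this section $N$ is arbitrary, and $\vec H$ has $n$ vertices and $m$ edges. A \emph{tourneyon} is a measurable function $W \colon [0,1]^k \to [0,1]$ that is invariant under permuting coordinates by $N$ and satisfies $\sum_{\sigma \in S_k} W(x_{\sigma(1)},\dots,x_{\sigma(k)}) = |N|$. Put
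\[
t(\vec H,W) = \int_{[0,1]^{V(H)}} \prod_{e \in E(H)} W(x_{\vec e(1)},\dots,x_{\vec e(k)}) \prod_{v \in V(H)} dx_v .
\]
In \cite{ZZ}, where $W$ is scaled by $1/|N|$, a hypergraph is called impartial if this density is constant. The two definitions agree.

\begin{proposition} \label{prop:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\vec H$ is impartial.
\item[(b)] $t(\vec H,W) = q^{-m}$ for every tourneyon $W$.
\item[(c)] Every tournament on $n$ vertices contains exactly $n!/q^m$ labeled copies of $\vec H$.
\end{enumerate}
Moreover, if $\vec H$ satisfies \textup{(b)}, then each of its components satisfies \textup{(c)}. This last assertion holds even if $\vec H$ has repeated edges, that is, several edges on the same $k$-set.
\end{proposition}

\begin{proof}
Clearly (c) implies (a). Suppose that (a) holds for tournaments on $\ell$ vertices. Sample $\ell$ uniform points of $[0,1]$ and orient their $k$-subsets independently, with probabilities given by $W$. The expected number of labeled copies of $\vec H$ is $\ell(\ell-1)\cdots(\ell-n+1)\,t(\vec H,W)$. So the density does not depend on $W$, and taking $W \equiv 1/q$ gives (b).

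Now assume (b), allowing repeated edges. Take a tournament on $[\ell]$, and split $[0,1]$ into intervals of lengths $a_1,\dots,a_\ell$. Let $W$ be $1/q$ if two coordinates lie in the same interval, and let it be $0$ or $1$ according to the tournament otherwise. Then $t(\vec H,W)$ is given by a homogeneous polynomial $P_{\vec H}(a_1,\dots,a_\ell)$ of degree $n$. The coefficient of $a_1^n$ is $q^{-m}$. If $\ell = n$, the coefficient of $a_1 \cdots a_n$ is the number of labeled copies of $\vec H$. By (b), $P_{\vec H} = q^{-m}(a_1+\dots+a_\ell)^n$, which gives (c).

If $\vec H'$ is a component with $n'$ vertices and $m'$ edges, then $P_{\vec H'}$ divides $P_{\vec H}$. By unique factorization, and by looking at the coefficient of $a_1^{n'}$, we get $P_{\vec H'} = q^{-m'}(a_1+\dots+a_\ell)^{n'}$. Taking $\ell = n'$ gives (c) for $\vec H'$.
\end{proof}

Call a complex function $U$ on the oriented $k$-subsets of $V(H)$ \emph{balanced} if it sums to zero over the orientations of each $k$-set. For a $k$-graph $F$ with vertex set $V(H)$, let
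\[
\Sigma_F(U) = \sum_{\substack{g \in \Sym(V(H)) \\ F \subseteq gH}} \ \prod_{\substack{e \in E(H) \\ ge \in E(F)}} U(g\vec e\,).
\]

\begin{proposition} \label{prop:vanish}
$\vec H$ is impartial if and only if $\Sigma_F(U) = 0$ for every balanced $U$ and every $F$ with at least one edge.
\end{proposition}

\begin{proof}
Consider
\[
R(U) = \sum_{g \in \Sym(V(H))} \prod_{e \in E(H)} \Bigl(\frac1q + U(g\vec e\,)\Bigr) = \sum_F q^{|E(F)|-m}\, \Sigma_F(U).
\]
If $1/q+U$ is the indicator function of a tournament, then $R(U)$ counts the labeled copies of $\vec H$ in it. The function $R$ is affine in the restriction of $U$ to each $k$-set, and the $q$ restrictions that come from tournaments affinely span the balanced functions on that $k$-set. Thus (c) holds if and only if $R$ is identically $n!/q^m$, which is the term of the edgeless $F$. Finally, $\Sigma_F$ is linear in the restriction of $U$ to each edge of $F$ and does not involve the other $k$-sets. So different terms cannot cancel.
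\end{proof}

\section{Prime power uniformity} \label{sec:prime-power}

From here through Section~\ref{sec:bridge}, $N$ is trivial and $q = k!$.

Let $H$ be connected, with $n$ vertices and $m$ edges. Then $n \le (k-1)m+1$, with equality exactly when the vertex--edge incidence graph is a tree. In that case we call $H$ a \emph{tree}. The \emph{branches} at an edge $e$ are the components of $H-e$, where deleting an edge keeps all vertices. We call $e$ a \emph{bridge} if it has $k$ branches, and \emph{central} if each of its branches has at most $n/2$ vertices. A tree has no repeated edges, and all its edges are bridges.

\begin{lemma} \label{lem:central}
A connected $k$-graph has at most one central edge. In particular, every automorphism fixes that edge.
\end{lemma}

\begin{proof}
Let $e$ be central and $e' \ne e$. Then $e'$ lies in a branch $A$ at $e$. The set $(V(H) \setminus A) \cup e$ lies in one branch at $e'$ and has more than $n/2$ vertices.
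\end{proof}

\begin{proposition} \label{prop:prime-power}
Let $k$ be a prime power, and let $\vec H$ be an ordered $k$-graph, possibly with repeated edges, that satisfies Proposition~\ref{prop:equiv}\textup{(b)}. Then every component of $H$ is a tree, which has a central edge unless it is a single vertex. An automorphism of $H$ that fixes a vertex also fixes every edge containing it.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:equiv}, we may assume that $\vec H$ is connected and satisfies (c). Then $k!^m$ divides $n!$. If $k$ is a power of the prime $p$, then the exponent of $p$ is $(k-1)/(p-1)$ in $k!$, and at most $(n-1)/(p-1)$ in $n!$. So $(k-1)m \le n-1$, and $H$ is a tree. In particular it has no repeated edges, and $\vec H$ is impartial.

Call an edge $e$ of a $k$-graph \emph{full} if every permutation of $e$ extends to an automorphism. A full edge of a tree has $k$ isomorphic branches. It is therefore central, and hence unique. Let $H_0 = H$, and obtain $H_{i+1}$ by deleting all full edges of $H_i$. By induction, the components of $H_i$ are pairwise isomorphic, and each loses at most one edge in the next step. The process ends with a forest $F$ that has no full edge and whose components all have the same number $c$ of vertices.

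No other subgraph of $H$ is isomorphic to $F$. To see this, let $F'$ be a spanning subgraph whose components all have $c$ vertices. If $e \notin E(F')$, each branch of $H$ at $e$ is a union of components of $F'$. If $e \in E(F')$, each branch is such a union together with a nonempty proper part of one more component. So $e \notin E(F')$ exactly when $c$ divides the order of every branch at $e$, and this determines $F'$.

Suppose that $F$ has an edge. For each $e \in E(F)$, the stabilizer of $e$ in $\Aut F$ splits the orientations of $e$ into $j \ge 2$ orbits of equal size. Choose one edge from each $\Aut F$-orbit, and let $U$ be $j-1$ on one of its $j$ orbits of orientations and $-1$ on the others. Extend $U$ to the remaining edges of $F$ by $\Aut F$-invariance, and by zero elsewhere. Then $U$ is balanced, and
\[
\Sigma_F(U) = \sum_{g \in \Aut F} \prod_{e \in E(F)} U(g\vec e\,) = |{\Aut F}| \prod_{e \in E(F)} U(\vec e\,) \ne 0,
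\]
contrary to Proposition~\ref{prop:vanish}.

So $F$ is edgeless. If $m \ge 1$, the first edge deleted is central in $H$. The sets $E(H_i) \setminus E(H_{i+1})$ partition $E(H)$ into matchings that are invariant under $\Aut H$, which gives the last assertion.
\end{proof}

\section{Rigidity} \label{sec:rigidity}

Throughout Sections~\ref{sec:rigidity}--\ref{sec:bridge}, unless stated otherwise, $\vec H$ is a connected impartial ordered $k$-graph with at least one edge, and $\Gamma = \Aut H$ is the automorphism group of the undirected hypergraph. For $g \in \Gamma$ and $e \in E(H)$, define $\sigma(g,e) \in S_k$ by
\[
g \circ \vec e = \overrightarrow{ge} \circ \sigma(g,e).
\]
Thus $\sigma(g,e)$ records how $g$ reorders $e$, and
\begin{equation} \label{eq:cocycle}
\sigma(gh,e) = \sigma(g,he)\,\sigma(h,e).
\end{equation}
Proposition~\ref{prop:vanish} with $F=H$ says that
\begin{equation} \label{eq:top}
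\sum_{g \in \Gamma} \prod_{e \in E(H)} u_{ge}\bigl(\sigma(g,e)\bigr) = 0
\end{equation}
for all functions $u_e \colon S_k \to \mathbb C$, $e \in E(H)$, each of which has sum zero.

Let $p$ be a prime divisor of $k$, write $k = ps$, and let $\cB = \{B_1,\dots,B_s\}$ be a partition of $[k]$ into \emph{blocks} of size $p$. We call $\vec e(B_j)$ the $j$-th block of the edge $e$. A permutation of $[k]$ \emph{preserves} $\cB$ if it permutes the blocks.

\begin{lemma} \label{lem:rigid}
Let $g \in \Gamma$ be such that $\sigma(g,e)$ preserves $\cB$ for every $e$. If $g$ fixes a vertex, then it fixes every edge containing that vertex.
\end{lemma}

\begin{proof}
Form an ordered $p$-graph $\vec H_\cB$, possibly with repeated edges, by replacing each edge of $\vec H$ by its $s$ blocks with their inherited orders. If $W'$ is a $p$-uniform tourneyon, then
\[
W(x) = \frac{p!^s}{k!} \prod_{j=1}^s W'\bigl((x_i)_{i \in B_j}\bigr)
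\]
is a $k$-uniform tourneyon, as one sees by summing over each coset of $\prod_j \Sym(B_j)$. Since $t(\vec H,W) = k!^{-m}$, we get $t(\vec H_\cB,W') = p!^{-sm}$. So Proposition~\ref{prop:prime-power} applies to $\vec H_\cB$. In particular, distinct edges of $H$ have no block in common.

The map $g$ is an automorphism of $H_\cB$. If it fixes $v \in e$, then it fixes the block of $e$ containing $v$. This is then a block of both $e$ and $ge$, so $ge = e$.
\end{proof}

For a subgroup $Y \le S_k$, let
\[
\Gamma_Y = \{g \in \Gamma : \sigma(g,e) \in Y \text{ for all } e \in E(H)\}.
\]
This is a subgroup of $\Gamma$, by \eqref{eq:cocycle}.

\begin{lemma} \label{lem:free}
If $Y$ preserves $\cB$ and acts freely on $[k]$, then $\Gamma_Y$ acts freely on $V(H)$.
\end{lemma}

\begin{proof}
Suppose that $g \in \Gamma_Y$ fixes $v \in e$. By Lemma~\ref{lem:rigid}, $ge=e$. Then $\sigma(g,e)$ has a fixed point, so it is the identity, and $g$ fixes every vertex of $e$. As $H$ is connected, $g=1$.
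\end{proof}

\section{Directed structure} \label{sec:directed}

In this section we deduce Theorem~\ref{thm:main} from the following statement.

\begin{proposition} \label{prop:bridge}
Every connected impartial ordered $k$-graph with at least one edge has a central bridge.
\end{proposition}

For prime powers $k$ this is contained in Proposition~\ref{prop:prime-power}. The other values of $k$ are treated in Section~\ref{sec:bridge}. Once the bridge is known, the orientations of its branches can be compared directly.

\begin{lemma} \label{lem:reorder}
Suppose that $k \ge 3$ and that $e$ is a central edge of $H$. For every $\rho \in S_k$ there is a $g \in \Gamma$ with $\sigma(g,e) = \rho$ and $\sigma(g,f) = 1$ for all edges $f \ne e$.
\end{lemma}

\begin{proof}
We may assume that $\rho \ne 1$. Let $Y$ be generated by the cycle $(1\;2\;\cdots\;k)$. It acts freely on $[k]$ and preserves the partition into residue classes modulo $k/p$, for any prime $p \mid k$. So Lemma~\ref{lem:free} applies to $Y$.

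For $\pi \in S_k$, let $\Omega_\pi$ be the set of $g \in \Gamma$ with $\sigma(g,e) = \pi$ and $\sigma(g,f) \in Y$ for all $f \ne e$. Recall that $\Gamma$ fixes $e$. If $g,g' \in \Omega_\pi$, then $g^{-1}g'$ lies in $\Gamma_Y$ and fixes $e$ pointwise, so $g=g'$. Thus $\Omega_1 = \{1\}$ and $|\Omega_\rho| \le 1$.

For each edge $f \ne e$ choose $y_f \in Y \setminus \{1\}$. If $\Omega_\rho = \{g\}$, make these choices so that $y_{gf} \ne \sigma(g,f)$ for all $f \ne e$, which is possible since $|Y| \ge 3$. Apply \eqref{eq:top} with $u_e = \mathbf 1_{\{1\}} - \mathbf 1_{\{\rho\}}$ and $u_f = \mathbf 1_{\{1\}} - \mathbf 1_{\{y_f\}}$. The identity contributes $1$, so some other $g$ has a nonzero term. This $g$ lies in $\Omega_\rho$ and has $\sigma(g,f) \in \{1,y_{gf}\}$ for all $f \ne e$. By our choices, $\sigma(g,f) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:bridge}]
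Let $\vec H$ be any ordered $k$-graph formed from $k$ copies of a rooted $\vec T$ by adding an edge on the roots. Let $\beta(x)$ be the integral defining $t(\vec T,W)$ with the variable of the root held at $x$. Averaging over permutations of the variables gives
\begin{equation} \label{eq:join}
t(\vec H,W) = \int_{[0,1]^k} W(x_1,\dots,x_k)\,\beta(x_1)\cdots\beta(x_k)\,dx = \frac{t(\vec T,W)^k}{k!}.
\end{equation}
So $\vec H$ is impartial if and only if $\vec T$ is. Since density is multiplicative over components, this proves the ``if'' direction.

For the converse, the case $k=2$ is \cite[Theorem~1.4]{ZZ}, so let $k \ge 3$. By Proposition~\ref{prop:equiv} we may assume that $\vec H$ is connected, and we use induction on the number of edges. If there is an edge, let $e$ be the central bridge. By Lemma~\ref{lem:reorder}, its $k$ branches, rooted at their vertices in $e$, are isomorphic as rooted ordered $k$-graphs. They are impartial by \eqref{eq:join}, and so they are recursively bridge-mirrored by induction. Hence so is $\vec H$.
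\end{proof}

\section{Finding the central bridge} \label{sec:bridge}

We now prove Proposition~\ref{prop:bridge} when $k$ is not a prime power. In this case $k = ps$ with $p$ an odd prime and $s \ge 2$. Fix a partition $\cB$ as in Section~\ref{sec:rigidity} and a permutation $\tau \in S_k$ whose cycles are $B_1,\dots,B_s$. Put
\[
Y = \langle \tau \rangle, \qquad G = \Gamma_Y, \qquad \omega = e^{2\pi i/p},
\]
and let $P$ be a Sylow $p$-subgroup of $G$. Whenever $\sigma(g,e) \in Y$, write $\sigma(g,e) = \tau^{a(g,e)}$ with $a(g,e) \in \ZZ/p\ZZ$.

By Lemma~\ref{lem:free}, $G$ acts freely on the vertices. So if $g \in G \setminus \{1\}$ fixes an edge $e$, then $a(g,e) \ne 0$. Consequently the stabilizer in $G$ of an edge has order $1$ or $p$.

We will use the fact that a sum of $j$ $p$-th roots of unity is congruent to $j$ modulo $1-\omega$, and that an integer divisible by $1-\omega$ in $\ZZ[\omega]$ is divisible by $p$. In particular, such a sum is nonzero when $p \nmid j$.

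For a $P$-orbit $O$ of edges, define
\[
\lambda_O \colon P \to \ZZ/p\ZZ, \qquad \lambda_O(h) = \sum_{e \in O} a(h,e).
\]
By \eqref{eq:cocycle} this is a homomorphism. It is an instance of the transfer, and the computation below is a standard way to evaluate it (see \cite[Chapter~5]{Isaacs}).

\begin{lemma} \label{lem:cyclic}
The group $P$ is cyclic and nontrivial. Let $Z$ be its subgroup of order $p$, and let $D$ be the set of edges fixed by $Z$. Then $D$ is a single $P$-orbit, and $\lambda_O = 0$ for every other orbit $O$. For $z \in Z$, the permutation $\sigma(z,e)$ is the same for all $e \in D$.
\end{lemma}

\begin{proof}
Assign a nonzero residue $c_O$ modulo $p$ to each orbit $O$, and write $c_e = c_O$ for $e \in O$. We claim that
\begin{equation} \label{eq:nontrivial}
\sum_O c_O \lambda_O \ne 0.
\end{equation}
Apply \eqref{eq:top} with $u_e(\tau^a) = \omega^{c_e a}$ and $u_e = 0$ outside $Y$. This gives $\sum_{g \in G} \Psi(g) = 0$, where $\Psi(g) = \omega^{\sum_e c_{ge} a(g,e)}$. For $h \in P$ we have $\Psi(hg) = \omega^{\sum_O c_O \lambda_O(h)} \Psi(g)$. If \eqref{eq:nontrivial} failed, $\Psi$ would be constant on the cosets $Pg$, and a sum of $[G:P]$ $p$-th roots of unity would vanish. This proves the claim.

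In particular, $\lambda_O(g) \ne 0$ for some $O$ and some $g \in P$. Let $g$ have order $p^b$, and put $z = g^{p^{b-1}}$ and $Z = \langle z \rangle$. A cycle of $g$ on $O$ that has length $\ell$ and passes through $e$ contributes $a(g^\ell,e)$ to $\lambda_O(g)$. If $ze \ne e$, then $\ell = p^b$ and the contribution is zero. If $ze = e$, then the stabilizer of $e$ in $P$ is $Z$, so $\ell = p^{b-1}$ and the contribution is $a(z,e) \ne 0$. Hence $z$ fixes some $e_0 \in O$.

For $h \in P$, the edge $he_0$ is fixed by $z$ if and only if $h$ normalizes $Z$. As $P$ is a $p$-group, this means that $h$ lies in the centralizer $Q$ of $z$ in $P$. For such $h$, applying \eqref{eq:cocycle} to $zh = hz$ gives $a(z,he_0) = a(z,e_0)$. There are $|Q|/p$ such edges, and they form $|Q|/p^b$ cycles of $g$. Therefore
\[
\lambda_O(g) = [Q:\langle g \rangle]\; a(z,e_0).
\]
Since this is nonzero, $Q = \langle g \rangle$. The center of $P$ is a nontrivial subgroup of $Q$, so it contains $z$. Thus $P = Q = \langle g \rangle$.

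The same computation now shows that, for any orbit $O'$, we have $\lambda_{O'} \ne 0$ exactly when $z$ fixes the edges of $O'$. Suppose that there were two or more such orbits. Since $p \ge 3$, zero is a sum of $j$ nonzero residues for every $j \ge 2$, so we could choose the coefficients to violate \eqref{eq:nontrivial}. Hence $D=O$. The last assertion follows from $a(z,he_0) = a(z,e_0)$.
\end{proof}

Fix $e_0 \in D$. Our aim is to show that $D = \{e_0\}$ and that $e_0$ is the central bridge. We first produce more automorphisms.

Let $C$ be the centralizer of $\tau$ in $S_k$. It preserves $\cB$, and an element of $C$ that fixes a point fixes the block of that point pointwise. Given a function $y \colon D \to C/Y$, extend it by $y(f) = Y$ for $f \notin D$, and set
\[
\Omega_y = \{g \in \Gamma : \sigma(g,e) \in y(ge) \text{ for all } e \in E(H)\}.
\]
By \eqref{eq:cocycle}, $\Omega_y$ is either empty or a coset $gG$. Since $Y$ is central in $C$, we also have $h\Omega_y = \Omega_{y \circ h^{-1}}$ for $h \in P$. For $g \in \Omega_y$ put
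\[
\Phi(g) = \prod_{e \,:\, ge \notin D} \omega^{a(g,e)}.
\]
Since $\lambda_O = 0$ for $O \ne D$, we have $\Phi(hg) = \Phi(g)$ for $h \in P$. As before, it follows that
\begin{equation} \label{eq:nonzero}
\sum_{g \in G} \Phi(g) \ne 0.
\end{equation}

Choose $\rho_e \in C \setminus Y$ for each $e \in D$. Apply \eqref{eq:top} with $u_e = \mathbf 1_Y - \mathbf 1_{\rho_e Y}$ for $e \in D$. For $f \notin D$ take $u_f(\tau^a) = \omega^a$, with $u_f = 0$ outside $Y$. The result is
\begin{equation} \label{eq:cube}
\sum_{y} (-1)^{|y|} \sum_{g \in \Omega_y} \Phi(g) = 0.
\end{equation}
Here $y$ runs over the functions with $y(e) \in \{Y,\rho_e Y\}$ for all $e \in D$, and $|y|$ is the number of $e$ with $y(e) \ne Y$. The term $y \equiv Y$ is the sum in \eqref{eq:nonzero}.

Finally, let $\Lambda$ be the group of all $g \in \Gamma$ such that $gD = D$, $\sigma(g,e) \in C$ for $e \in D$, and $\sigma(g,f) \in Y$ for $f \notin D$. It contains $P$.

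\begin{lemma} \label{lem:more}
\leavevmode
\begin{enumerate}
\item[(a)] Every nonempty $\Omega_y$ meets $\Lambda$.
\item[(b)] For every $\rho \in C$ there is a $g_\rho \in \Lambda$ that normalizes $P$, fixes $e_0$, and has $\sigma(g_\rho,e_0) = \rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Omega_y = gG$ and that a subgroup $R \le P$ fixes $y$. Then $Rg \subseteq gG$, so $g^{-1}Rg \le G$. By Sylow's theorem, $g^{-1}Rg$ is conjugate in $G$ to a subgroup of $P$. That subgroup is $R$, as $P$ is cyclic. So some element of $\Omega_y$ normalizes $R$. Taking $R = Z$ gives (a), because an element that normalizes $Z$ preserves $D$.

For (b), if $\rho \in Y$ we can take $g_\rho \in Z$. Otherwise use \eqref{eq:cube} with $\rho_e = \rho$ for all $e \in D$. The union of the sets $\Omega_y$ in that sum is a union of cosets $Pg$, and the signed summand is constant on each of these cosets. Divide by $|P|$ and reduce modulo $1-\omega$. Since each nonempty $\Omega_y$ has $|G|$ elements, we obtain
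\[
[G:P] \sum_{y \,:\, \Omega_y \ne \emptyset} (-1)^{|y|} \equiv 0 \pmod p.
\]
The group $P$ permutes the functions $y$ in this sum and preserves $|y|$. It is transitive on $D$, so only constant functions are fixed. The function $y \equiv Y$ contributes $1$, and therefore $\Omega_y$ must also be nonempty for $y \equiv \rho Y$.

Taking $R = P$ above, we find an element of this $\Omega_y$ that normalizes $P$. It normalizes $Z$ as well, so it lies in $\Lambda$. Multiply it on the left by an element of $P$ so that it fixes $e_0$, and then by an element of $Z$ so that it acts on $e_0$ exactly as $\rho$.
\end{proof}

Replace each edge of $D$ by its $s$ blocks, keep all the other edges of $H$, and call the vertex sets of the components of the resulting hypergraph \emph{parts}. The group $\Lambda$ permutes the parts. Let $X_j$ be the part containing the $j$-th block of $e_0$.

\begin{lemma} \label{lem:part-rigid}
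If $g \in \Lambda$ fixes a vertex of a part $X$, then it fixes $X$ pointwise and fixes every edge of $H$ that meets $X$.
\end{lemma}

\begin{proof}
Suppose that $g$ fixes $v \in e$. By Lemma~\ref{lem:rigid}, $ge = e$, and $\sigma(g,e)$ fixes the position of $v$. If $e \notin D$, then $\sigma(g,e) = 1$. If $e \in D$, then $\sigma(g,e) \in C$, so $g$ fixes the block of $e$ containing $v$ pointwise. The lemma follows because $X$ is connected.
\end{proof}

\begin{lemma} \label{lem:parts}
The parts are exactly $X_1,\dots,X_s$. They are distinct and of equal size, and $X_j$ contains the $j$-th block of every edge of $D$.
\end{lemma}

\begin{proof}
Let $\tau_j \in C$ be the cycle of $\tau$ on $B_j$. By Lemma~\ref{lem:part-rigid}, $g_{\tau_j}$ fixes $X_i$ pointwise for $i \ne j$. It moves a vertex of $X_j$, so the $X_j$ are distinct.

Given $i \ne j$, take $\rho \in C$ that exchanges $B_i$ and $B_j$. Then $g_\rho$ exchanges $X_i$ and $X_j$, so these parts have equal size. For $z \in Z$, the element $g_\rho^{-1} z g_\rho$ lies in $Z$ and acts on $e_0$ as $z$ does, because $\rho$ commutes with $\tau$. So $g_\rho$ centralizes $Z$. The automorphisms of the cyclic $p$-group $P$ that are trivial on $Z$ form a $p$-group. Hence some power $g = g_\rho^{p^t}$ centralizes $P$. As $p$ is odd, $g$ still exchanges $X_i$ and $X_j$.

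This has two consequences. First, all the $X_j$ have the same stabilizer $P_0$ in $P$. Second, $hX_i \ne X_j$ for all $h \in P$ and $i \ne j$. Indeed, if $hX_i = X_j$, then applying $g$ gives $X_i = hX_j = h^2X_i$. Since $h$ has odd order, this forces $hX_i = X_i$, a contradiction.

Let $X = X_1 \cup \dots \cup X_s$. Every edge of $D$ has the form $he_0$ with $h \in P$, and its $i$-th block lies in $hX_i$. If this edge meets $X$, then $hX_i = X_j$ for some $i$ and $j$. So $i=j$ and $h \in P_0$, and the whole edge lies in $X$. An edge outside $D$ that meets $X$ also lies in $X$. Since $H$ is connected, $X = V(H)$. Thus every $he_0$ meets $X$, which gives $P_0 = P$ and completes the proof.
\end{proof}

\begin{lemma} \label{lem:single}
$D = \{e_0\}$.
\end{lemma}

\begin{proof}
Suppose that $|D| \ge 2$, and let $\tau_1$ be the cycle of $\tau$ on $B_1$. Since $s \ge 2$ and $p \ge 3$, the cosets $Y$, $\tau_1 Y$, and $\tau_1^2 Y$ are distinct. Use \eqref{eq:cube} with $\rho_{e_0} = \tau_1$ and $\rho_e = \tau_1^2$ for the other $e \in D$. The only constant function in that sum is $y \equiv Y$. We show that $\Omega_y$ is empty for each nonconstant $y$ in the sum, which contradicts \eqref{eq:nonzero}.

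If $\Omega_y$ is nonempty, take $g \in \Omega_y \cap \Lambda$ by Lemma~\ref{lem:more}(a). Every $\sigma(g,e)$ maps each $B_j$ to itself. The group $P$ is transitive on the vertices that lie in $j$-th blocks of edges of $D$. So there is an $h_j \in P$ such that $h_j^{-1}g$ fixes a vertex in the $j$-th block of $e_0$. By Lemmas~\ref{lem:part-rigid} and~\ref{lem:parts}, $h_j^{-1}g$ fixes $X_j$ pointwise and fixes every edge of $D$.

Put $g' = h_1^{-1}g \in \Omega_{y \circ h_1}$. Then $g'$ fixes every edge of $D$, and it agrees on $X_j$ with $z_j = h_1^{-1}h_j$. Since $z_j = g'(h_j^{-1}g)^{-1}$ fixes $e_0$, it lies in $Z$. For $e \in D$, the permutation $\sigma(g',e)$ therefore agrees on $B_j$ with $\sigma(z_j,e)$, which does not depend on $e$ by Lemma~\ref{lem:cyclic}. So $y \circ h_1$ is constant on $D$, and hence so is $y$.
\end{proof}

We can now prove the proposition on which Theorem~\ref{thm:main} rests.

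\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
By Proposition~\ref{prop:prime-power}, we may assume that $k$ is not a prime power. By Lemma~\ref{lem:single}, each branch at $e_0$ lies within one of $X_1,\dots,X_s$. These $s \ge 2$ sets have equal size, so $e_0$ is central. Moreover, vertices in different blocks of $e_0$ lie in different branches.

By Lemma~\ref{lem:central}, the edge $e_0$ is the same for all choices of $\cB$. Any two elements of $[k]$ lie in different blocks of some such partition. So the $k$ vertices of $e_0$ lie in $k$ different branches, and $e_0$ is a bridge.
\end{proof}

\section{Odd automorphisms and alternating hypergraphs} \label{sec:alternating}

In this section $N = A_k$, so each edge has two orientations, and all subgraphs are spanning. If $\pi$ is an isomorphism between two subgraphs of $H$, let $\sgn \pi = (-1)^r$, where $r$ is the number of edges $f$ of the first subgraph with $\pi\vec f \ne \overrightarrow{\pi f}$. The sign is multiplicative under composition. A subgraph is \emph{odd} if it has an automorphism of sign $-1$, and this property is preserved by isomorphisms.

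\begin{lemma} \label{lem:odd}
Let $\vec H$ be an alternating $k$-graph.
\begin{enumerate}
\item[(a)] If every subgraph with at least one edge is odd, then $\vec H$ is impartial.
\item[(b)] Suppose that $F$ is a subgraph with at least one edge, and that every isomorphism from $F$ onto a subgraph of $H$ has sign $+1$. Then $\vec H$ is not impartial.
\end{enumerate}
\end{lemma}

\begin{proof}
In Proposition~\ref{prop:vanish} it suffices, by relabeling, to consider $F \subseteq H$. A balanced $U$ changes sign when an orientation is reversed. So
\[
\Sigma_F(U) = \prod_{f \in E(F)} U(\vec f\,) \cdot \sum_\pi \sgn \pi,
\]
where $\pi$ runs over the isomorphisms from $F$ onto subgraphs of $H$. In (b) the last sum is positive. In (a) it vanishes, since composing with an automorphism of sign $-1$ negates it.
\end{proof}

Two vertices are \emph{twins} in a subgraph $F$ if they lie in the same edges of $F$. Exchanging two twins reverses exactly those edges. Hence a subgraph that has twins of odd degree is odd.

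\begin{example}
Consider the cycle in Example~\ref{ex:cycle}. A proper subgraph with at least one edge has an edge containing two vertices of degree $1$, so it is odd. The whole cycle is odd as well, because the reflection $v_i \mapsto v_{-i}$, $w_i \mapsto w_{-i-1}$ reverses all $\ell$ edges. So the cycle is impartial by Lemma~\ref{lem:odd}(a).
\end{example}

For $k \ge 4$, twins can be used to encode constraints. A \emph{system} consists of Boolean variables together with constraints. Each constraint is a list of variables, with repetitions allowed, and is of one of two kinds:
\begin{itemize}
\item a \emph{parity} constraint requires the number of entries equal to $1$ to be even;
\item a \emph{junction} constraint requires this number to be different from $1$.
\end{itemize}
The zero assignment is always a solution. Hardness results for nontrivial solutions of Boolean constraints are well known (see \cite{CH}). We prove the version that we need.

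\begin{lemma} \label{lem:system}
It is NP-hard to decide whether a system in which every variable occurs exactly three times has a nonzero solution.
\end{lemma}

\begin{proof}
Given a 3-CNF formula, take a variable $\theta$ and one variable for each literal. Impose the parity constraint $(\theta,x,\bar x)$ for each pair of opposite literals. Impose the junction constraint $(\ell,\theta,\theta)$ for each literal $\ell$, and the junction constraint $(\theta,\ell_1,\ell_2,\ell_3)$ for each clause $\ell_1 \vee \ell_2 \vee \ell_3$. If $\theta = 0$, all variables are forced to be zero. The solutions with $\theta = 1$ correspond to the satisfying assignments.

Now replace each variable that has $d$ occurrences by $d$ copies $x_1,\dots,x_d$, one for each occurrence, and add the parity constraints $(x_i,x_{i+1})$ for $i \in \ZZ/d\ZZ$. The copies must be equal, and each occurs three times.
\end{proof}

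\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given a system as in Lemma~\ref{lem:system}, we construct in polynomial time an alternating $k$-graph $\vec H$ that is impartial if and only if the system has no nonzero solution.

We first build an auxiliary graph with \emph{parity nodes} and \emph{junction nodes}. Each constraint is a node of its own kind. For each variable $x$ and each $i \in \{1,2,3\}$, add a path, called an \emph{arm}, whose nodes are, in order:
\begin{quote}
a new junction node $b_{x,i}$; then $i$ new parity nodes; a new junction node; a new parity node; and the constraint containing the $i$-th occurrence of $x$.
\end{quote}
This arm has $i+3$ links, and no link joins two junction nodes.

In $\vec H$, each junction node $b$ becomes one vertex $b$, and each parity node $a$ becomes two vertices $a,a'$. The edges are
\begin{align*}
&(a,a',c,c') && \text{for each link between parity nodes $a$ and $c$,}\\
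&(w,b,a,a') && \text{for each link between a junction node $b$ and a parity node $a$,}\\
&(w,b_{x,1},b_{x,2},b_{x,3}) && \text{for each variable $x$.}
\end{align*}
Here $w$ is a new \emph{private} vertex each time it appears. If $k>4$, append the same $k-4$ new \emph{apex} vertices to every edge. Each variable accounts for $1+4+5+6 = 16$ edges. For a set $X$ of variables, let $F_X$ be the subgraph formed by their edges. We identify a solution with the set of variables equal to $1$.

\medskip\noindent\emph{Claim 1. If $F$ has at least one edge and is not odd, then $F = F_X$ for a nonzero solution $X$.}

The two vertices of a parity node are twins in $F$, so every parity node has even degree in $F$. Every edge containing a junction vertex also contains a private vertex, so a junction vertex of degree $1$ would have a twin of degree $1$. Thus no junction node has degree $1$. Each node other than a constraint lies in exactly two edges of $H$, and so $F$ contains both of them or neither. Hence $F = F_X$ for some nonempty $X$. The degree conditions at the constraint nodes say that $X$ is a solution.

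\medskip\noindent\emph{Claim 2. If $X$ and $X'$ are nonzero solutions, then every isomorphism $\pi \colon F_X \to F_{X'}$ has sign $+1$.}

Counting edges gives $|X| = |X'|$. We ignore isolated vertices. In both subgraphs the private vertices have degree $1$, the apex vertices have degree $16|X|$, and all other vertices have degree between $2$ and $3|X|$. Two distinct nodes lie together in at most one edge. So two vertices of this last kind are twins exactly when they come from the same parity node. It follows that $\pi$ preserves private vertices, apex vertices, parity nodes, and junction nodes.

In particular, $\pi$ maps the edge of a variable $x$ to the edge of some variable $x'$. It maps $b_{x,i}$ to $b_{x',i}$, because $i$ is the number of parity nodes between $b_{x,i}$ and the next junction node on its arm. So $\pi$ sends the tuple listed for each edge to the tuple listed for its image, up to three kinds of change:
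\begin{itemize}
\item exchanging the two pairs in $(a,a',c,c')$, which is an even permutation;
\item transposing the two vertices of a parity node, which happens either in all edges at that node or in none;
\item permuting the apex vertices, which happens in the same way in every edge.
\end{itemize}
Every parity node has even degree, and the total number of edges is even. So $\sgn \pi = +1$, proving the claim.

\medskip
If there is no nonzero solution, then $\vec H$ is impartial by Claim~1 and Lemma~\ref{lem:odd}(a). If $X$ is a nonzero solution, then $F_X$ is not odd, by Claim~2. By Claim~1, every subgraph isomorphic to $F_X$ is then $F_{X'}$ for a nonzero solution $X'$. So Claim~2 and Lemma~\ref{lem:odd}(b) show that $\vec H$ is not impartial.
\end{proof}

\section{Further questions} \label{sec:further}

For any $N$, call an edge $e$ of $\vec H$ \emph{removable} if the orientation-preserving automorphisms of $\vec H - e$ that map the set $e$ to itself act transitively on the orientations of $e$. In that case $t(\vec H-e,W) = q\,t(\vec H,W)$, so deleting $e$ does not affect impartiality. Theorem~\ref{thm:main} shows that every impartial ordered hypergraph can be reduced to an edgeless one by such deletions. We do not know whether this holds for the exceptional normal subgroup of $S_4$.

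\begin{problem}
Let $k=4$ and let $N$ be the Klein four group. Does every impartial directed $4$-graph with at least one edge have a removable edge?
\end{problem}

For alternating $3$-graphs the corresponding statement is false. Each automorphism of the cycle in Example~\ref{ex:cycle} preserves all orientations or reverses all of them, so no edge is removable. On the other hand, our reduction uses edges that contain a pair of twins and two further vertices, and we have not been able to carry it out with triples.

\begin{problem}
Determine the impartial alternating $3$-graphs. Can they be recognized in polynomial time?
\end{problem}

\end{document}
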